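\documentclass{amsart}

\usepackage{amssymb,amsthm,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\begin{document}

\title{The realization problem for distance one surgeries between lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which pairs of lens spaces are related by a distance one surgery. We prove that if a Floer simple knot in a lens space has a distance one lens space surgery, then the simple knot in its homology class has the same surgery, and we characterize the pairs that arise by a changemaker condition. When one of the two spaces is $S^3$, this is Greene's realization theorem. With no hypothesis on the knot, we determine all lens spaces obtained by a negative distance one surgery from $L(p,1)$, and all lens spaces obtained by a distance one surgery from $L(2,1)$, $L(3,1)$, $L(4,1)$, $L(5,2)$ or $L(8,3)$. In particular, we determine the non-split two-bridge links obtained by a band surgery from the Hopf link, the trefoil or the figure-eight knot.
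\end{abstract}

\maketitle

\section{Introduction}

Greene \cite{Gr1} proved that a lens space is an integral surgery along a knot in $S^3$ only if it comes from Berge's construction \cite{Berge}, and he characterized these lens spaces by a condition on lattices. The same question can be asked with any lens space in place of $S^3$. By the cyclic surgery theorem \cite{CGLS}, the essential case is that of a \emph{distance one} surgery, whose slope meets the meridian once. By the Montesinos trick, this case also governs band surgeries between two-bridge links, which are used to model recombination of circular DNA.

Previous work treats special pairs. Lidman, Moore and Vazquez \cite{LMV} found the spaces $L(n,1)$ obtained from $L(3,1)$. Wu and Yang \cite{WY1,WY2} studied surgeries from $L(p,1)$ to $L(n,1)$, and Wang \cite{Wang} studied surgeries from $L(p,1)$ to $L(n,2)$. For knots in $S^1\times S^2$, see \cite{BBL,GLL}. In this paper both lens spaces are arbitrary.

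All manifolds are oriented, and homeomorphisms preserve orientation. The space $L(p,q)$ is $p/q$-surgery on the unknot. We count $S^3$, but not $S^1\times S^2$, as a lens space. A distance one slope on a knot $K$ is specified by its \emph{framing}, which is its rational linking number with $K$. We call the surgery \emph{positive} or \emph{negative} according to the sign of the framing. The core of the surgery torus is the \emph{dual knot}, and the surgery on it that returns the original manifold has the opposite sign.

A knot in a lens space is \emph{simple} if it is the unknot, or the union of two arcs lying in meridian disks of the two Heegaard solid tori whose boundaries meet minimally. Each homology class contains exactly one simple knot. A knot $K$ in a rational homology sphere $M$ is \emph{Floer simple} if $\widehat{HFK}(M,K)$ has rank $|H_1(M)|$. Simple knots are Floer simple. The converse in lens spaces is an open conjecture, and it implies the Berge conjecture \cite{Hed,Ras}. Our first theorem says that the two classes have the same lens space surgeries.

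\begin{theorem}\label{thm:simple}
Let $K$ be a Floer simple knot in a lens space $Y'$, and suppose that a distance one surgery along $K$ gives a lens space $Y$. Then the surgery with the same framing along the simple knot homologous to $K$ also gives $Y$.
\end{theorem}

Next we describe the pairs that occur. For $Y=L(p,q)$ with $p>q>0$, write $p/(p-q)=[a_1,\dots,a_m]$ as a Hirzebruch--Jung continued fraction, with all $a_i\ge2$. The \emph{linear lattice} $\Lambda(Y)$ has a basis $v_1,\dots,v_m$ with $|v_i|^2=a_i$, $v_i\cdot v_{i+1}=-1$, and all other products zero. We set $\Lambda(S^3)=0$. Divide $J=\{0,\dots,m\}$ into \emph{blocks} by cutting between $i-1$ and $i$ whenever $a_i\geq3$.

\begin{definition}\label{def:cm}
Let $\kappa:\Lambda(Y)\oplus\Z^k\to\Z$ be a nonzero homomorphism, where $k\ge0$. Let $\sigma_1\le\dots\le\sigma_k$ be the absolute values of $\kappa$ on the orthonormal basis of $\Z^k$, and put $\phi_j=\kappa(v_1+\dots+v_j)$ for $j\in J$. We call $\kappa$ a \emph{changemaker} if
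\begin{enumerate}
\item[(a)] $\sigma_i\le1+\sigma_1+\dots+\sigma_{i-1}$ for all $i$, and
\item[(b)] for every union $I$ of consecutive blocks, successive elements of the set $\{\phi_j:j\in I\}\subset\Z$ differ by at most $1+\sigma_1+\dots+\sigma_k$.
\end{enumerate}
\end{definition}

For $Y=S^3$ this is Greene's definition.

\begin{theorem}\label{thm:pairs}
For lens spaces $Y$ and $Y'$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Y'$ is obtained from $Y$ by a positive distance one surgery with Floer simple dual knot.
\item[(ii)] $Y'$ is obtained from $Y$ by a positive distance one surgery with simple dual knot.
\item[(iii)] $\Lambda(Y')$ is isomorphic to the kernel of a changemaker $\kappa$ on $\Lambda(Y)\oplus\Z^k$ for some $k\geq0$.
\end{enumerate}
\end{theorem}

Condition (iii) is a finite check, because the ranks determine $k$, and $|\kappa|^2=|H_1(Y')|/|H_1(Y)|$. For some lens spaces $Y$ the dual knot is always Floer simple, and we get a complete answer.

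\begin{theorem}\label{thm:all}
\quad
\begin{enumerate}
\item[(i)] Let $p\ge2$. A lens space $Y'$ is obtained by a negative distance one surgery along a knot in $L(p,1)$ if and only if $\Lambda(-Y')$ is isomorphic to
\[
\Big\{x\in\Z^{k+1}:\sum_{i=0}^k\sigma_ix_i=0\Big\}\quad\text{with the form}\quad px_0^2+x_1^2+\dots+x_k^2,
\]
where the $\sigma_i$ are non-negative integers, not all zero, such that $\sigma_1\le\dots\le\sigma_k$ satisfy Definition \ref{def:cm}(a) and $\sigma_0\le1+\sigma_1+\dots+\sigma_k$.
\item[(ii)] Let $Y$ be $L(2,1)$, $L(3,1)$, $L(4,1)$, $L(5,2)$ or $L(8,3)$. A lens space $Y'$ is obtained by a distance one surgery along a knot in $Y$ if and only if $(Y,Y')$ or $(-Y,-Y')$ satisfies Theorem \ref{thm:pairs}(iii).
\end{enumerate}
In both cases the surgery can be chosen to have a simple dual knot.
\end{theorem}

These theorems have the following consequences. Links are unoriented.

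\begin{corollary}\label{cor:band}
Let $B$ and $B'$ be non-split two-bridge links with double branched covers $Y$ and $Y'$. If $(Y,Y')$ or $(-Y,-Y')$ satisfies Theorem \ref{thm:pairs}(iii), then $B$ and $B'$ are related by a band surgery. The converse holds when $B$ is the Hopf link, the trefoil, $T(2,4)$, the figure-eight knot or the Whitehead link.
\end{corollary}

\begin{corollary}\label{cor:three}
If a one-cusped hyperbolic manifold has three lens space fillings, then the exterior of some simple knot has the same three fillings.
\end{corollary}

Manifolds with three lens space fillings are the subject of a conjectural classification in \cite{BDH}.

We do not settle the realization problem for all pairs. By \cite{RR}, the L-space slopes of a knot exterior form an interval, and the core of a filling is Floer simple exactly at the interior slopes. So Theorem \ref{thm:pairs} covers a distance one surgery between lens spaces unless the two slopes are the two endpoints of this interval. In that case simple knots do not suffice. There are examples with no symmetry at all \cite{DHL,BHL}, and Theorem \ref{thm:all}(ii) is false for $L(5,1)$ (Remark \ref{rem:five}).

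We now compare our method with earlier ones. As in \cite{LMV,WY1}, we start from the mapping cone formula. The passage from $d$-invariants to lattices by Donaldson's theorem is due to Greene \cite{Gr1}, and Caudell \cite{Cau} adapted it to the Poincar\'e sphere. Both authors then list the possible lattices and match the list with known knots. We make no list. Instead we show directly that the surgery on the simple knot is a lens space. When $k\ge1$, we show that the homology class of the knot is a sum of at most two edges of a Tait graph, so that the surgered manifold covers an almost alternating link. We simplify this link by the flypes and untongue moves of Tsukamoto \cite{Tsu} and McCoy \cite{McC}. The idea of locating such moves with a changemaker is McCoy's, and he suggested approaching Greene's theorem through two-bridge links \cite[Section 7.1]{McC}. For $Y=S^3$ these moves finish the proof. In general they stop at $k=0$. There we use a parity property of the shortest vectors modulo $2$, whose norms are the vonorms of \cite{CS}, to find a knot in the surgered manifold whose exterior is a solid torus.

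Section \ref{sec:prelim} collects what we need about lattices and the $d$-invariant. Section \ref{sec:formula} gives the surgery formula for Floer simple knots. Section \ref{sec:zero} studies changemakers with $k=0$. We prove Theorems \ref{thm:simple} and \ref{thm:pairs} in Section \ref{sec:main}, and the results on $L(p,1)$ and on band surgery in Section \ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homological analysis}\label{ssec:hom}
By a \emph{definite handlebody} we mean a negative definite $4$-manifold $X$ obtained from $B^4$ by attaching $2$-handles. Its \emph{lattice} $\Lambda$ is $H_2(X)$ with the negative of the intersection form. Then $H_1(\partial X)=\Lambda^*/\Lambda$ and ${\rm Spin^c}(\partial X)=\Char(\Lambda)/2\Lambda$, where $\Char(\Lambda)\subset\Lambda^*$ is the set of characteristic covectors. We write $\delta_\Lambda(\xi)$ for the minimum of $|\xi'|^2$ over $\xi'\in\xi+2\Lambda$.

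Let $X'$ be a definite handlebody with lattice $C$, and let $K\subset\partial X'$ be a knot with a negative framing. Attaching a $2$-handle along $K$ gives a definite handlebody $X$ with lattice $\Lambda$. Intersection with the cocore is a surjection $\kappa:\Lambda\to\Z$ with kernel $C$. We call $(\Lambda,\kappa)$ the \emph{pair} of the framed knot. Choose $x_0$ with $\kappa(x_0)=1$ and write
\begin{equation}\label{eq:theta}
x_0=x_C+\theta,\qquad x_C\in C^*,\quad\theta\perp C.
\end{equation}
Then $x_C$ represents $\pm[K]$, and the framing is $-|\theta|^2$. So the pair depends only on the homology class and the framing. Conversely, every positive definite pair $(\Lambda,\kappa)$ with $\kappa$ onto and $\ker\kappa=C$ arises from a framing on any knot in the class $[x_C]$.

If $\gamma$ is another knot in a Kirby diagram of $X$, its linking numbers with the attaching circles define some $\ell\in\Lambda^*$. Up to a fixed sign, $\ell(\theta)$ is the linking number of $\gamma$ and $K$ in $\partial X'$.

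For $\xi\in\Char(\Lambda)$ and $i\in\Z$, put
\[
N_i(\xi)=\min\{|\xi+2x|^2: x\in\Lambda,\ \kappa(x)=i\}.
\]
For fixed $\xi$ these numbers are congruent modulo $8$. We call $(\Lambda,\kappa)$ \emph{unimodal} if, for every $\xi$, the sequence $N_i(\xi)$ is first non-increasing and then non-decreasing.

\subsection{Lattices of graphs}
Let $G$ be a connected graph with vertex set $V$ and oriented edge set $E$. For $x\in\Z^V/\Z(1,\dots,1)$ and $e\in E$, let $\ell_e(x)$ be the value of $x$ at the head of $e$ minus its value at the tail. The \emph{edge functionals} $\ell_e$ embed this group in $\Z^E$ as the \emph{cut lattice} $C=C(G)$. Its orthogonal complement $F$ is the lattice of $1$-cycles. Subscripts $C$ and $F$ denote orthogonal projections.

A \emph{bond} is the indicator function of a nonempty proper subset of $V$ such that it and its complement span connected subgraphs. A \emph{sign vector} has all entries $\pm1$. A vector $x\in\R^E$ \emph{conforms} to $x'$ if $x_ex'_e>0$ whenever $x_e\neq0$. The following facts are standard; compare \cite{Gr2}.

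\begin{lemma}\label{lem:graph}
\quad
\begin{enumerate}
\item[(i)] Each element of $C$ is a sum of bonds conforming to it. Each element of $C\otimes\R$ is a positive combination of such bonds.
\item[(ii)] The shortest vectors in a coset of $2C$ in $C$ are those with entries in $\{0,\pm1\}$. We call them \emph{short}.
\item[(iii)] Each coset of $2(C\oplus F)$ in $\Char(\Z^E)$ contains a sign vector. Hence $\delta_C(s_C)+\delta_F(s_F)=|E|$ for all $s\in\Char(\Z^E)$.
\item[(iv)] If $\ell\in C^*$ is nonzero and $|\ell|\le1$ on all short vectors, then $\ell=\pm\ell_e$ for some edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), decompose a function by its superlevel sets, and split each cut into bonds. For (ii), each coset contains an indicator function. For (iii), take a shortest vector in the coset and orient the edges by its signs. Every edge lies in a directed cycle or a directed cut. If some entry had absolute value at least $3$, subtracting twice that cycle or cut would shorten the vector. For (iv), write $\ell(x)=\sum n_vx(v)$ with $\sum n_v=0$. Evaluating on the indicator function of $\{n_v>0\}$ shows that $\ell(x)=x(v)-x(w)$ for some $v,w$. Evaluating on the distance from $w$ shows that $v$ and $w$ are adjacent.
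\end{proof}

The next lemma bounds the number of edges needed to represent the homology class of a knot.

\begin{lemma}\label{lem:two}
Let $(\Lambda,\kappa)$ be unimodal with $\ker\kappa=C(G)$, and let $\kappa(x_0)=1$. Then there is $z\in\Z^E$ with $z_C=x_C$ and $|z|^2\le|x_0|^2+1$.
\end{lemma}

\begin{proof}
Take a shortest $z\in\Z^E$ with $z_C=x_C$. Then $2z\cdot\omega\le|\omega|^2$ for every oriented simple cycle $\omega$. Give an edge $e$ length $1-2z_e$ forwards and $1+2z_e$ backwards. No closed walk has negative length, so the distance from a fixed vertex defines some $x\in C$. The vector $y=2z+x$ has entries in $\{0,\pm1\}$. Let $r_e=1-|y_e|$, and put $s=r+y-2z\in\Char(\Z^E)$. Then
\[
s_F=r_F,\qquad s_F\pm2z_F=(r\pm y)_F.
\]
These three vectors are projections of points of $[-1,1]^E$, so each is shortest in its class modulo $2F$. Therefore
\[
\delta_F(s_F+2z_F)+\delta_F(s_F-2z_F)-2\delta_F(s_F)=8|z_F|^2.
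\]
Extend $s_C$ to $\xi=s_C+\xi_\perp\in\Char(\Lambda)$. By Lemma \ref{lem:graph}(iii),
\[
N_i(\xi)=|\xi_\perp+2i\theta|^2+|E|-\delta_F(s_F+2iz_F).
\]
Hence $N_1+N_{-1}-2N_0=8(|\theta|^2-|z_F|^2)=8(|x_0|^2-|z|^2)$. Adding $2\kappa$ to $\xi$ raises every difference $N_{i+1}-N_i$ by $8$, so we may assume $N_0-N_{-1}=8$. Unimodality then gives $N_1\ge N_0$, that is, $|x_0|^2-|z|^2\ge-1$.
\end{proof}

The lattice $\Lambda(Y)$ is the cut lattice of a plane graph $\Gamma(Y)$. This graph consists of a cycle through a root and $v_1,\dots,v_m$, together with $a_i-2$ \emph{spokes} from $v_i$ to the root. Its planar dual has cut lattice $\Lambda(-Y)$. Writing $v_i=\epsilon_i-\epsilon_{i-1}$, we have
\[
\Lambda(Y)=\Big\{x=\sum_{j\in J}y_j\epsilon_j:\sum y_j=0\Big\},\qquad
|x|^2=\sum_{j\in J}y_j^2+\sum_{i=1}^m(a_i-2)(y_0+\dots+y_{i-1})^2.
\]
The $y_j$ are the functionals of the edges on the cycle, and the partial sums are those of the spokes. The bonds are the vectors $\epsilon_u-\epsilon_w$, and $\kappa(\epsilon_u-\epsilon_w)=\phi_u-\phi_w$.

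We call the elements of $J$ \emph{points}, and $\phi_j$ the \emph{level} of $j$. We say that $a$ is \emph{before} $b$, and $b$ is \emph{after} $a$, if $a$ lies in a strictly earlier block. A point is \emph{between} $a$ and $c$ if it is neither before both nor after both.

\begin{lemma}\label{lem:cm}
A surjection $\kappa:\Lambda=\Lambda(Y)\oplus\Z^k\to\Z$ is a changemaker if and only if $(\Lambda,\kappa)$ is unimodal.
\end{lemma}

Note that every changemaker takes the value $1$, and so is a surjection.

\begin{proof}
View $\Lambda\subset\Z^E$ as the cut lattice of $\Gamma(Y)$ with $k$ pendant edges. For a sign vector $s$, let $P_s$ be the set of short vectors conforming to $s$. We show that both properties are equivalent to
\begin{equation}\label{eq:interval}
\kappa(P_s)\text{ is an interval of integers for every }s.
\end{equation}

Let $\xi$ be the restriction of $s$ to $\Lambda$. By Lemma \ref{lem:graph}(iii), every class in $\Char(\Lambda)/2\Lambda$ contains such a $\xi$. For $x\in\Lambda$, the norms $|\xi+2x|^2$ and $|s+2x|^2$ differ by a constant. Thus $N_i(\xi)$ is minimal exactly when $-i\in\kappa(P_s)$, and unimodality implies (\ref{eq:interval}). Conversely, assume (\ref{eq:interval}), and let $x$ realize $N_i(\xi)$ with $i>0$. Let $s'$ be the vector of signs of $s+2x$. Then $x$ conforms to $s'$, so some bond in $P_{s'}$ has $\kappa>0$. Hence some $x'\in P_{s'}$ has $\kappa(x')=1$. Since $|s+2x-2x'|\le|s+2x|$, we get $N_{i-1}\le N_i$. The case $i<0$ is symmetric.

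Assume (\ref{eq:interval}) again. Taking $s=-1$ on all the $y_j$ gives $P_s\subset\Z^k$. So the subset sums of the $\sigma_i$ form an interval, which is (a). Let $I$ be a union of consecutive blocks and $a$ a point in its first block. Take $s=1$ on $y_a$ and on the spokes preceding the last block of $I$, and $s=-1$ on the other edges of $\Gamma(Y)$. Then $P_s\cap\Lambda(Y)=\{\epsilon_a-\epsilon_b:b\in I\}$, and (b) follows.

Finally let $\kappa$ be a changemaker, and put $g=1+\sum\sigma_i$. By (a), $\kappa(P_s\cap\Z^k)$ consists of $g$ consecutive integers. So it suffices to join any element of $P_s\cap\Lambda(Y)$ to $0$, within this set, by steps that change $\kappa$ by at most $g$. By Lemma \ref{lem:graph}(i) it can be joined to $0$ by steps $x\mapsto x+\epsilon_u-\epsilon_w$. If $|\phi_u-\phi_w|>g$, then (b) gives a point $b$ between $u$ and $w$ whose level is strictly between theirs. One of $x+\epsilon_u-\epsilon_b$ and $x+\epsilon_b-\epsilon_w$ lies in $P_s$. This divides the step into two smaller ones, and we repeat.
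\end{proof}

\subsection{$d$-invariant}
We use Heegaard Floer homology over $\Z/2$. A definite handlebody $X$ with lattice $\Lambda$ satisfies
\[
4d(\partial X,\xi)\ge\rk\Lambda-\delta_\Lambda(\xi)
\]
for all $\xi\in\Char(\Lambda)$ \cite{OS1}. We call $X$ \emph{sharp} if $\partial X$ is an L-space and equality holds for all $\xi$.

A connected plane graph $H$ with signed edges is the Tait graph of a link diagram. Let $\Sigma(H)$ be the double branched cover of the link. Let $X(H)$ be the double cover of $B^4$ branched over the pushed-in checkerboard surface that misses the vertices. It is a $2$-handlebody, and the negative of its intersection form is the Goeritz form $\sum_e{\rm sign}(e)\,\ell_e^2$ \cite{GL}. A graph with no signs specified has all edges positive. We use the following known facts; see \cite[Section 3]{OS2} and \cite{Gr2}.

\begin{enumerate}
\item[(T1)] The manifold $\Sigma(H)$ is unchanged by Reidemeister moves. It is also unchanged by Whitney flips, by regluing at cut vertices and by changes of the planar embedding, since these are mutations.
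\item[(T2)] If all edges of $G$ are positive, then $X(G)$ is sharp. Two such manifolds $\Sigma(G)$ with isomorphic $d$-invariants are homeomorphic. Moreover $\Sigma(\Gamma(Y))=Y$. In particular, if such a $\Sigma(G)$ bounds a sharp handlebody with lattice $\Lambda(Y)\oplus\Z^k$, then it is $Y$.
\item[(T3)] Let $v\neq w$ be vertices on a face of $H$. Let $H^\pm$ be $H$ with a new edge $vw$ of sign $\pm$ in this face, and let $H/vw$ be $H$ with $v$ and $w$ identified. The arc across the face lifts to a knot $\gamma\subset\Sigma(H)$. In a Kirby diagram of $X(H)$, it is an unknot with linking functional $x(v)-x(w)$, and blowing it down with coefficient $\pm1$ gives $X(H^\pm)$. Another surgery on $\gamma$ gives $\Sigma(H/vw)$, with dual knot $\gamma^*$. Each of $X(H)$ and $X(H^\pm)$ is obtained from $X(H/vw)$ by attaching a $2$-handle along $\gamma^*$, whose cocore gives the functional $x(v)-x(w)$.
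\end{enumerate}
When the arc in (T3) is parallel to an edge $e$, we write $\gamma=\gamma_e$. Subdividing a positive edge $e$ attaches a $2$-handle along $\gamma_e$ with coefficient $-2$.

An embedding $\Lambda(Y)\subset\Z^n$ is \emph{standard} if its nonzero coordinates are, up to sign, the edge functionals of $\Gamma(Y)$. Following \cite{AMP}, but allowing only primitive embeddings, we call $\Lambda(Y)$ \emph{rigid} if each of its primitive embeddings is standard.

\begin{lemma}\label{lem:sharp}
Let $X$ be a definite handlebody with lattice $\Lambda$ whose boundary is a lens space $Y$.
\begin{enumerate}
\item[(i)] If $X$ is sharp, then $\Lambda\cong\Lambda(Y)\oplus\Z^k$ for some $k$.
\item[(ii)] If $\Lambda(-Y)$ is rigid, then $X$ is sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue $X$ to $X(\Gamma(-Y))$. By Donaldson's theorem \cite{Don}, the result has lattice $\Z^n$. Both pieces are simply connected, so $\Lambda$ and $C=\Lambda(-Y)$ are primitive, and each is the orthogonal complement of the other. Since $X(\Gamma(-Y))$ is sharp, $X$ is sharp if and only if $\delta_\Lambda+\delta_C=n$ on every ${\rm Spin^c}$ structure of $Y$. This says that every class in $\Char(C)/2C$ contains the restriction of a sign vector of $\Z^n$. It holds for the standard embedding by Lemma \ref{lem:graph}(iii), which proves (ii).

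Whenever it holds, the restrictions of sign vectors are exactly the characteristic covectors of $C$ that are shortest in their classes. This set does not depend on the embedding. Maximizing over it gives
\[
\sum_{i=1}^n|x_i|=\sum_e|\ell_e(x)|\qquad\text{for all }x\in C\otimes\R.
\]
Compare the hyperplanes along which the two sides fail to be smooth. Each nonzero coordinate is an integer multiple $n_i\ell_e$ of an edge functional, and the sum of the $|n_i|$ belonging to $\pm\ell_e$ is the number of edges with that functional. Since also $\sum x_i^2=\sum\ell_e(x)^2$, all $|n_i|$ equal $1$. So the embedding is standard, and $C^\perp\cong\Lambda(Y)\oplus\Z^k$.
\end{proof}

\section{$d$-invariant surgery formula for Floer simple knots}\label{sec:formula}

\subsection{The mapping cone}
We first recall the description of L-space slopes.

\begin{theorem}[Rasmussen--Rasmussen \cite{RR}]\label{thm:RR}
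Suppose that a rational homology solid torus has at least two L-space fillings. Then its L-space slopes form an interval that misses the rational longitude. The core of a filling is Floer simple if and only if its slope is in the interior of this interval.
\end{theorem}

\begin{prop}\label{prop:cone}
Let $X'$ be sharp. Let $X$ be obtained by attaching a $2$-handle along a negatively framed knot $K\subset\partial X'$, with pair $(\Lambda,\kappa)$.
\begin{enumerate}
\item[(i)] If $K$ is Floer simple, then $\partial X$ is an L-space if and only if $(\Lambda,\kappa)$ is unimodal. In this case $X$ is sharp.
\item[(ii)] If $X$ is sharp, then $K$ is Floer simple.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\xi\in\Char(\Lambda)$, and let $W$ be the $2$-handle cobordism. The ${\rm Spin^c}$ structures on $W$ that agree with $\xi$ on $\partial X$ are the cosets $\mathfrak x_i=\xi+2ix_0+2C$ with $i\in\Z$. By \cite[Theorem 6.1]{OS3}, $HF^+(\partial X,\xi)$ is the homology of a mapping cone
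\[
\bigoplus_{i=a}^{b}A_i^+\longrightarrow\bigoplus_{i=a}^{b+1}B_i^+,\qquad a\ll0\ll b,
\]
and similarly for $\widehat{HF}$. Here $B_i^+=CF^+(\partial X',\mathfrak x_i|_{\partial X'})$. The complex $A_i^+$ computes a large positive surgery on $K$, and it maps to $B_i^+$ and $B_{i+1}^+$ by maps that are isomorphisms on homology in high degrees. The grading of $B_i^+$ is shifted by $(c_1(\mathfrak x_i)^2+1)/4$ \cite[Theorem 1.1]{HL}. Since $X'$ is sharp, $H_*(B_i^+)$ is a tower whose lowest element has grading
\begin{equation}\label{eq:bottom}
(\rk\Lambda-N_i(\xi))/4.
\end{equation}

(i) The knot Floer complex has one generator in each ${\rm Spin^c}$ structure. So $H_*(A_i^+)$ is a tower, and at least one of its two maps is an isomorphism. By (\ref{eq:bottom}), the generator of $H_*(\widehat A_i)$ maps nontrivially to whichever of $\widehat B_i,\widehat B_{i+1}$ has the larger value of $N$, and to both only if $N_i=N_{i+1}$. Thus the hat complex splits into one summand for each maximal run of equal values of $N_i$. A run contributes rank one if it is a local minimum or a local maximum, and zero otherwise. The total rank is one exactly when the sequence is unimodal. The generator then lies in a $\widehat B_i$ with $N_i=\delta_\Lambda(\xi)$, and (\ref{eq:bottom}) shows that $X$ is sharp.

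(ii) Choose $i$ with $N_i=\delta_\Lambda(\xi)$. The inclusion of $B_i^+$ in the cone induces a map of towers that is an isomorphism in high degrees. By sharpness the two towers start in the same grading, so the inclusion is a quasi-isomorphism. The same then holds in the hat version. Hence $\bigoplus H_*(\widehat A_i)\to\bigoplus H_*(\widehat B_i)$ is injective with cokernel of rank one. Each $H_*(\widehat A_i)$ is nonzero, so each has rank one. As $\xi$ was arbitrary, large positive surgeries on $K$ are L-spaces. So are the trivial surgery and one negative surgery, and Theorem \ref{thm:RR} applies.
\end{proof}

We will recognize lens spaces by the following lemma.

\begin{lemma}\label{lem:core}
Let $X$ be sharp with lattice $\Lambda(Y)\ne0$, and let $j$ lie in the first or last block. Let $\gamma\subset\partial X$ be a knot in the class $\pm y_j$. Suppose that attaching some $2$-handle along $\gamma$ gives a sharp handlebody. Then the exterior of $\gamma$ is $(S^1\times D^2)\#Z$ for an integer homology sphere $Z$.
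\end{lemma}

\begin{proof}
By Proposition \ref{prop:cone}(ii), $\gamma$ is Floer simple. For such a knot, Ni and Wu \cite[Theorem 1.1 and the proof of Theorem 1.2]{NW} show that a rational Seifert surface $R$ of minimal genus satisfies
\[
1-\frac{\chi(R)}{|\partial R\cdot\mu|}=\max_{\mathfrak s}\big\{d(\partial X,\mathfrak s+PD[\gamma])-d(\partial X,\mathfrak s)\big\},
\]
where $\mu$ is the meridian. As $X$ is sharp, the right side can be computed in $Y$. There $y_j$ is congruent to $y_0$ or $y_m$ modulo $\Lambda(Y)$, so it is the class of a core of a Heegaard solid torus. Hence the right side is less than $1$, and $R$ is a disk. A neighborhood of $\gamma\cup R$ is then a punctured lens space with core $\gamma$. Since $\gamma$ generates $H_1(\partial X)$, the other summand is a homology sphere.
\end{proof}

\subsection{Simple knots in lens spaces}
A simple knot is one-bridge with respect to the Heegaard torus, so its surgeries have Heegaard genus at most two. Conversely, a one-bridge knot that is Floer simple is simple \cite{Hed}: its reduced genus one diagram has no differential, so the two curves meet minimally.

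\begin{lemma}\label{lem:twist}
Let $\gamma$ be an essential simple closed curve on the Heegaard torus $T$ of a lens space. Let $\tau$ be a left or right Dehn twist along $\gamma$, and suppose that the order of the lens space reglued by $\tau^n$ is an increasing affine function of $n\ge0$. Let $K$ be a simple knot, and let $t\in[-1,1]$ be congruent to $\lk([\gamma],[K])$ modulo $1$. Then $K$ can be placed in the complement of $\gamma$ so that $\lk(\gamma,K)=t$ and $K$ remains simple after regluing by $\tau$.
\end{lemma}

\begin{proof}
Write $T=\R^2/\Z^2$, and take $\gamma$ and the meridians $\alpha,\beta$ to be straight. The knot meets $T$ at points $z_1,z_2\in\alpha\cap\beta$. We regard the unknot as the limiting case $z_1=z_2$. Linking with $K$ is given on $T-\{z_1,z_2\}$ by a closed $1$-form with simple poles. Its mean value over all translates of a straight closed curve is the integral over $T$ of this form on a constant vector field. So the mean is linear in the homology class of the curve. It vanishes for $\alpha$ and $\beta$, since their generic translates bound disks missing $K$. Hence it vanishes for $\gamma$.

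As $\gamma$ is translated, $\lk(\gamma,K)$ jumps by $1$ at one of the $z_i$ and by $-1$ at the other. If these points lie on different translates, the linking number takes two values that differ by $1$. The mean is zero, so these are the two admissible values of $t$. If the points lie on the same translate, the generic value is $0$. In this case we obtain $\pm1$ by moving $z_2$ slightly to one side and passing $\gamma$ between the points.

Let $\alpha',\beta'$ be translates of $\alpha,\beta$ away from the $z_i$. After regluing, $K$ has the diagram $(T,\alpha',\tau\beta',z_1,z_2)$. It can be drawn with $|\alpha\cdot\beta|+|\alpha\cdot\gamma||\beta\cdot\gamma|$ intersection points. By the hypothesis on $\tau$, this is the order of the new lens space. So the knot is still simple.
\end{proof}

\section{Changemakers on linear lattices}\label{sec:zero}

In this section $\Lambda=\Lambda(Y)\neq0$, and $\kappa$ is a changemaker on $\Lambda$ whose kernel $C$ is isomorphic to the cut lattice of some graph. After adding a constant, the levels are $0,1,\dots,h$. Since $k=0$, Definition \ref{def:cm} says:
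\begin{equation}\label{eq:step}
\text{every integer between $\phi_a$ and $\phi_c$ is the level of a point between $a$ and $c$.}
\end{equation}

A point $j$ in the first or last block determines two larger linear lattices. The lattice $\Lambda^{\rm par}$ is the group $\Lambda$ with the form $|x|^2+y_j(x)^2$. In it, $j$ forms an end block by itself. The lattice $\Lambda^{\rm ser}$ is obtained by adding a new point $j^*$ to the block of $j$. We extend $\kappa$ by giving $j^*$ the level of $j$. Thus $\Lambda^{\rm ser}$ is spanned by $\Lambda$ and a vector $\rho=\epsilon_j-\epsilon_{j^*}$, with $|\rho|^2=2$, $\kappa(\rho)=0$ and $\rho\cdot x=y_j(x)$ for $x\in\Lambda$.

\begin{prop}\label{prop:end}
There is a point $j$ in the first or last block with the following properties.
\begin{enumerate}
\item[(i)] $\kappa$ is a changemaker on $\Lambda^{\rm par}$ and on $\Lambda^{\rm ser}$.
\item[(ii)] If the group $\Lambda$ with the form $|x|^2+\kappa(x)^2$ is identified with a cut lattice $C(G)$, then $y_j=\pm\ell_e$ for an edge $e$ of $G$.
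\item[(iii)] If $C\neq0$ is identified with a cut lattice $C(G)$, then $y_j|_C=\pm\ell_e$ for an edge $e$ of $G$.
\end{enumerate}
\end{prop}

\subsection{Shortest vectors modulo 2}
Cosets of $2\Lambda$ correspond to subsets $S\subset J$ of even size, where $S$ is the set of $j$ with $y_j$ odd. Let $\nu(S)$ be the norm of a short vector in the coset. Call $S$ \emph{good} if some short vector in the coset has $|\kappa|\le1$, and \emph{bad} otherwise.

A \emph{pairing} of $S$ is a partition into pairs $\{u,w\}$ whose bonds $\epsilon_u-\epsilon_w$ have disjoint supports in $\Gamma(Y)$. Its \emph{gaps} are the numbers $|\phi_u-\phi_w|$. For example, we may list $S$ in any order refining the order of the blocks, and pair consecutive points. Every signed sum of the bonds of a pairing is short. In particular:
\begin{equation}\label{eq:gaps}
\text{if all gaps of a pairing of $S$ are at most $2$, and one equals $1$, then $S$ is good.}
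\end{equation}

Call two sets of points \emph{separated} if every point of one is before every point of the other. The vector $\epsilon_a+\epsilon_b-\epsilon_u-\epsilon_w$ is short exactly when $\{a,b\}$ and $\{u,w\}$ are not separated. So we have the following test for sets whose levels have even sum. A two-point set is good if and only if its levels agree. A four-point set is good if and only if it splits into two unseparated pairs with equal sums of levels. A set with levels $\lambda,\lambda,\lambda',\lambda'$ is always good, since the two gaps of any pairing are equal.

\begin{lemma}\label{lem:fold}
If $S$ is bad, its coset contains a vector of norm $\nu(S)+4$ with $|\kappa|\le1$.
\end{lemma}

\begin{proof}
We can pass from a short vector to its negative by reversing one bond at a time. So there are a short $x$ in the coset and a bond $r=\epsilon_u-\epsilon_w$ conforming to it, with $\kappa(x)\ge2$ and $\kappa(x-2r)\le-2$. Choose them with $\kappa(r)$ least. By (\ref{eq:step}) there is $b$ between $u$ and $w$ such that $x'=x-2(\epsilon_u-\epsilon_b)$ has $|\kappa(x')|\le1$. Note that $\phi_w<\phi_b<\phi_u$.

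If $y_b(x)=-1$, then $x'$ is short, which is impossible. If $y_b(x)=1$, then $x-2(\epsilon_b-\epsilon_w)$ is short. It divides the step from $x$ to $x-2r$ into two smaller steps, one of which contradicts our choice. Hence $y_b(x)=0$ and $|x'|^2=\nu(S)+4$.
\end{proof}

All norms in a coset are congruent modulo $4$. So the minimum of $|x|^2+\kappa(x)^2$ on a coset is attained at a vector with $|\kappa|\le1$, whose norm is $\nu(S)$ if $S$ is good and $\nu(S)+4$ if $S$ is bad. When $\kappa$ is even on the coset, this minimum is the least norm in the corresponding class of $C/2C$.

\begin{lemma}\label{lem:parity}
Take six points whose levels are not all of the same parity. Among the sixteen subsets that contain an even number of points of each parity, the number of bad subsets is even.
\end{lemma}

\begin{proof}
These subsets form a four-dimensional subspace of $C/2C\subset\Lambda/2\Lambda$. In a cut lattice, the least norm in a class modulo $2$ is the number of edge functionals that are odd on it. Each functional is odd on $0$ or $8$ classes of the subspace. So the least norms sum to a multiple of $8$, both in $C$ and in $\Lambda$. The two sums differ by four times the number of bad subsets.
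\end{proof}

\begin{lemma}\label{lem:levels}
Suppose that the level is constant on neither the first block nor the last block. Let $n_\lambda$ be the number of points of level $\lambda$.
\begin{enumerate}
\item[(a)] A pair with levels $\lambda-1,\lambda+1$ is never separated from a pair with levels $\lambda,\lambda$.
\item[(b)] A pair with levels $\lambda-1,\lambda+2$ is never separated from a pair with levels $\lambda,\lambda+1$.
\item[(c)] If $h\ge3$, then $n_\lambda\le2$ for $0<\lambda<h$.
\item[(d)] If $0\le\lambda\le h-4$, then $n_{\lambda+1}=n_{\lambda+3}=1$.
\item[(e)] $h\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we assume the contrary and find six points that violate Lemma \ref{lem:parity}. We may reverse $J$, negate $\kappa$ and translate the levels. The letters $a,b,c,t,f$ denote points of levels $0,1,2,3,4$, respectively, and we write subsets as words.

(a) Suppose that $b_1,b_2$ are before $a,c$. The first block contains a point whose level is not $1$. So by (\ref{eq:step}) there is a point of level $0$ or $2$ that is after neither $b_1$ nor $b_2$. By symmetry call it $a'$. Take $b$ between $a$ and $c$. Both $b_i$ are between $a'$ and $c$. Hence the bad subsets of $\{a,a',c,b,b_1,b_2\}$ are $ac$, $a'c$ and $acb_1b_2$. There are three.

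(b) Suppose that $\{a,t\}$ and $\{b,c\}$ are separated, and take $b',c'$ between $a$ and $t$. By (a), sets with levels $0,1,1,2$ or $1,2,2,3$ are good. So the bad subsets are $ac$, $ac'$, $bt$, $b't$ and $abct$. There are five.

(c) After reflecting the levels if necessary, we have points $a,b_1,b_2,b_3,c,t$ with $c$ between $a$ and $t$. The whole set has a pairing in which $a$ is not paired with $t$. Its gaps are $0,1,1$ or $0,2,2$ or $1,1,2$, so the whole set is good. By (a) and (b), the bad subsets are $ac$, the three sets $b_it$, and $b_1b_2b_3t$. There are five.

(d) By (\ref{eq:step}) we can choose $a,b,c,t,f$ in weakly monotone order of blocks. Suppose there is another point $b'$ of level $1$. The sets $abtf$ and $ab'tf$ are good because $t$ is between $a$ and $f$. By (a) and (b), the bad subsets are $ac$, $af$, $cf$, $bt$, $b't$, $abb'f$ and $bb'cf$. There are seven. Reflecting the levels gives the other equality.

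(e) Choose points of levels $0,1,2,3,4,6$ in weakly monotone order of blocks, and name them by their levels. The six pairs in $\{0,2,4,6\}$ are bad, as are $13$, $0136$ and $1236$. The other seven subsets are good by the consecutive pairing. So there are nine bad subsets.
\end{proof}

\subsection{The proof of Proposition \ref{prop:end}}

\begin{proof}
If the level is constant on an end block, choose $j$ in that block. Otherwise Lemma \ref{lem:levels} applies, and the first block contains a point of level $0$ or $h$. Indeed, if it did not, it would contain points of levels $\lambda,\lambda+1$ with $0<\lambda<h-1$. Between a point of level $0$ and a point of level $h$ we would find points of levels $\lambda-1$ and $\lambda+2$. Both would be after the first block, contrary to Lemma \ref{lem:levels}(b). So in this case we choose $j$ in the first block with level $0$ or $h$. By symmetry we assume that $j$ is in the first block, and that $\phi_j=0$ in the second case.

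With either choice, $j$ is never needed as an intermediate point in (\ref{eq:step}). So (\ref{eq:step}) holds for $\Lambda^{\rm par}$. It clearly holds for $\Lambda^{\rm ser}$, and (i) follows.

We claim that $|y_j(x)|\le1$ whenever $x$ minimizes $|x|^2+\kappa(x)^2$ in its coset. The short vectors of $C(G)$ in (ii) and (iii) are such minimizers, by the remark after Lemma \ref{lem:fold}. So the claim and Lemma \ref{lem:graph}(iv) give (ii), and they give (iii) unless $y_j=\pm\kappa$. In that case $h=1$, so every coset is good, and every point of an end block satisfies (i) and the claim. If $C\ne0$, we may then replace $j$ by a point at the other end.

Suppose that the claim fails for $x$, and let $S$ be the subset of its coset. Then $x$ is not short, so $S$ is bad, $|x|^2=\nu(S)+4$ and $|\kappa(x)|\le1$. We may assume $y_j(x)=2$, and then all other edge functionals take values in $\{0,\pm1\}$. Write $x$ as a sum of conforming bonds:
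\begin{equation}\label{eq:x}
x=(\epsilon_j-\epsilon_a)+(\epsilon_j-\epsilon_b)+\sum_i(\epsilon_{u_i}-\epsilon_{w_i}).
\end{equation}
No spoke is used twice, so we may assume that $a$ is in the first block. The pairs $\{a,b\}$ and $\{u_i,w_i\}$ form a pairing of $S$.

If $\epsilon_j-\epsilon_w$ conforms to $x$, then $x-2(\epsilon_j-\epsilon_w)$ is short, and so $\phi_w\neq\phi_j$. Taking $w=a$ shows that the level is not constant on the first block. So we are in the second case: $\phi_j=0$, Lemma \ref{lem:levels} holds, and the first block contains a point $j'$ of level $1$. We also get $\phi_a,\phi_b\ge1$, and
\begin{equation}\label{eq:after}
\text{if $\phi_{w_i}=0$, then $u_i$ and $w_i$ are both after $b$,}
\end{equation}
since otherwise $\epsilon_j-\epsilon_{w_i}$ conforms to $x$. As $S$ is bad, $h\ge2$. We show in each case that $S$ is good.

\medskip\noindent
Case i: $h=2$. By (\ref{eq:gaps}) all gaps are $0$ or $2$, and an odd number of them equal $2$. Then $\kappa(x)$ is even, so it is $0$. Reducing (\ref{eq:x}) modulo $4$ gives $0\equiv2\min(\phi_a,\phi_b)+2$. Hence $\phi_a=\phi_b=1$. Choose a pair $\{u,w\}$ with gap $2$. By Lemma \ref{lem:levels}(a), the vector $\epsilon_a+\epsilon_b-\epsilon_u-\epsilon_w$ is short, and it has $\kappa=0$. The remaining bonds have supports disjoint from it, and their signs can be chosen to give $\kappa=0$. So $S$ is good.

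\medskip
For $h\ge3$ we first show that
\begin{equation}\label{eq:low}
\text{if $\phi_{w_i}=0$, then $\phi_{u_i}\le1$.}
\end{equation}
Otherwise (\ref{eq:step}) and (\ref{eq:after}) give points $q_1,q_2$ of levels $1,2$ that are after $b$. Since $n_1\le2$, one of $a,b$ has level at least $2$. So there is a point $q$ of level $2$ that is not after $b$. Let $t$ have level $3$. If $t$ is after $b$, then $\{w_i,t\}$ is separated from $\{j',q\}$. If not, then $\{j,t\}$ is separated from $\{q_1,q_2\}$. Both contradict Lemma \ref{lem:levels}(b).

\medskip\noindent
Case ii: $h=3$. We have
\[
\kappa(x)+6=(3-\phi_a)+(3-\phi_b)+\sum_i(\phi_{u_i}-\phi_{w_i}).
\]
Give weight $2$ to points of level $1$, weight $1$ to points of level $2$, and weight $0$ to the others. By (\ref{eq:low}), each term on the right is at most the total weight of the points in it. The weight of $J$ is at most $6$, and the left side is at least $5$. So no term equals $-3$, and with (\ref{eq:low}) this shows that no gap equals $3$.

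By (\ref{eq:gaps}) all gaps are even, and so $\kappa(x)=0$. Hence every term equals its weight, and $S$ contains two points of each of the levels $1$ and $2$. A pair $\{u_i,w_i\}$ with even gap containing a point of level $2$ would fall short of its weight or violate (\ref{eq:low}). So $a$ and $b$ are the points of level $2$. Each point of level $1$ is then a $w_i$ with $\phi_{u_i}=3$, and all other gaps vanish. The nonzero gaps are $2,2$, so $S$ is good.

\medskip\noindent
Case iii: $h=4$ or $5$. Now $j'$ is the only point of level $1$. By (\ref{eq:after}) and (\ref{eq:low}), $\phi_{w_i}=0$ implies $\phi_{u_i}=0$. Let $T_\lambda$ be the sum of the coordinates of $x$ at the points of level at least $\lambda$. Then
\[
\kappa(x)=T_1+\dots+T_h,\qquad T_1\le-2,\qquad T_{\lambda+1}\le T_\lambda+n_\lambda\quad(\lambda\geq1).
\]
By Lemma \ref{lem:levels}, $(T_1,\dots,T_h)$ is at most $(-2,-1,1,2)$ or $(-2,-1,0,1,2)$. Both sum to $0$, and a deficit in one entry persists in all later entries. Since $\kappa(x)\ge-1$, the first $h-1$ entries attain their bounds. Thus $S$ contains all points of levels $1,\dots,h-2$, and its points of level $0$ are paired with one another.

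Remove those pairs, and list the rest of $S$ by blocks, with increasing levels inside each block. By (\ref{eq:step}), the list starts with levels $1,2$, and all later levels lie in $\{h-2,h-1,h\}$. By (\ref{eq:gaps}) this smaller set is good. The removed bonds have $\kappa=0$ and supports disjoint from its short vectors, so $S$ is good.
\end{proof}

\section{Surgeries along Floer simple knots}\label{sec:main}

\subsection{Almost alternating diagrams}
A \emph{marked graph} is a connected plane graph $G$ with positive edges, together with two distinct vertices $v,w$ on a face. As in (T3), let $G^-$ be $G$ with a negative edge $vw$. Put $\kappa_G(x)=x(v)-x(w)$, and let $\Lambda_G$ be the group $C(G)$ with the form $\sum_e\ell_e^2-\kappa_G^2$. This is the Goeritz form of $G^-$.

\begin{lemma}\label{lem:marked}
For a marked graph, the knots $\gamma\subset\Sigma(G)$ and $\gamma^*\subset\Sigma(G/vw)$ are Floer simple. If $\Lambda_G$ is positive definite, then $\Sigma(G^-)$ is an L-space if and only if $(\Lambda_G,\kappa_G)$ is unimodal. In this case $X(G^-)$ is sharp, and the distance from $v$ to $w$ in $G$ is at most $2$.
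\end{lemma}

\begin{proof}
Both $X(G/vw)$ and $X(G)$ are sharp, so $\gamma^*$ is Floer simple by Proposition \ref{prop:cone}(ii). The edge $vw$ of $G^+$ is neither a loop nor a bridge. Planar duality exchanges its deletion and contraction and reverses the orientation of the double covers. So $\gamma$ is Floer simple too. Proposition \ref{prop:cone}(i), applied to $\gamma^*$, gives the equivalence and the sharpness of $X(G^-)$.

Now attach a $2$-handle to $X(G)$ along $\gamma$, with coefficient $-1$ in the Kirby diagram. The result is $X(G^-)\#\CPb$, so its pair is unimodal by Proposition \ref{prop:cone}(i). The class $x_0$ of the new handle has norm $1$ and restricts to $\pm\kappa_G$ on $C(G)$. Lemma \ref{lem:two} gives a $1$-chain with at most two edges whose boundary is $v-w$.
\end{proof}

\begin{prop}\label{prop:planar}
Let $G$ be a marked graph such that $\Sigma(G^-)$ is an L-space and $\Lambda_G\cong\Lambda(Y)\oplus\Z^k$. Then $\Sigma(G^-)\cong Y$.
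\end{prop}

\begin{proof}
By Lemmas \ref{lem:marked} and \ref{lem:cm}, $X(G^-)$ is sharp and $\kappa_G$ is a changemaker. By (T2) it suffices to show that $\Sigma(G^-)$ is a lens space, or more generally that it comes from a positive graph. We use induction on the number of edges, for all $Y$ at once. The graphs below are connected because their forms are positive definite.

If an edge $e$ joins $v$ and $w$, it cancels the negative edge by (T1). Then $\Sigma(G^-)=\Sigma(G-e)$ and we are done. So assume that $v$ and $w$ are not adjacent. By Lemma \ref{lem:marked} there are edges $e=vu$ and $e'=uw$.

\medskip\noindent
Case i: $k\ge1$. There is a unit vector $x\in\Lambda_G$ with $\kappa_G(x)\in\{0,1\}$. If $\kappa_G(x)=0$, then $x$ is supported on a bridge of $G^-$. This is a nugatory crossing, so we contract it and apply induction.

Suppose $\kappa_G(x)=1$. Then $x$ is supported on two edges of $G$. No bridge of $G$ separates $v$ from $w$, as it would have norm zero in $\Lambda_G$. So the two edges form a bond separating $v$ from $w$. This bond contains exactly one of $e,e'$. After exchanging $v$ and $w$ if necessary, it is $\{e,f\}$.

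Let $H$ be the side of the bond containing $v$. In $G^-$, the subgraph $H$ meets the rest of the graph only at $v$ and at an end of $f$. If these two vertices differ, a Whitney flip of $H\cup f$ makes $f$ incident to $v$. If they coincide, we reattach $H$ at another vertex. So we may assume that $v$ meets only $e=vu$, an edge $f=vv'$, and the negative edge $vw$. These operations preserve cycles, so $v'\neq w$.

A third Reidemeister move replaces the three edges at $v$ by a positive edge $uv'$ and negative edges $uw$ and $v'w$. The negative edge $uw$ cancels $e'$. We obtain $G_1^-$, where $G_1$ is marked at $v',w$ and has two fewer edges than $G$. Completing the square in the variable $x(v)$ shows that $\Lambda_G\cong\Lambda_{G_1}\oplus\Z$. Induction applies.

\medskip\noindent
Case ii: $k=0$. The kernel of $\kappa_G$ is $C(G/vw)$, so Proposition \ref{prop:end} gives a point $j$ and an edge $g$ of $G$ with $\ell_g=\pm y_j$. Let $G_2$ be $G$ with $g$ doubled. Then $\Lambda_{G_2}=\Lambda^{\rm par}$, and $\kappa_G$ is a changemaker on it. So $X(G_2^-)$ is sharp by Lemmas \ref{lem:cm} and \ref{lem:marked}. Attaching a $2$-handle along $\gamma_g$ with coefficient $-1$ gives $X(G^-)\#\CPb$, which is also sharp. By Lemma \ref{lem:core}, the exterior of $\gamma_g$ is $(S^1\times D^2)\#Z$. The homology sphere $Z$ is an L-space, since it is a summand of one.

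Both $\Sigma(G^-)$ and $\Sigma((G/g)^-)$ are fillings of this exterior. The lattice $\Lambda_{G/g}=\ker y_j$ is linear, with point set $J-\{j\}$. Hence $\Sigma((G/g)^-)$ is the connected sum of a lens space and $Z$, and so it is an L-space. By induction it is a lens space. Thus $Z=S^3$, and $\Sigma(G^-)$ is a lens space.
\end{proof}

\subsection{Surgeries along simple knots}

\begin{prop}\label{prop:main}
Let $K$ be a negatively framed simple knot in a lens space $Y'$. Let $X$ be obtained from $X(\Gamma(Y'))$ by attaching a $2$-handle along $K$, with pair $(\Lambda,\kappa)$. If $\Lambda\cong\Lambda(Y)\oplus\Z^k$ and $\kappa$ is a changemaker, then $\partial X\cong Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cm} and Proposition \ref{prop:cone}, $X$ is sharp. By (T2) it suffices to show that $\partial X$ is a lens space. This is clear if $Y'=S^3$, since $K$ is then the unknot. So let $G=\Gamma(Y')$ and $C=C(G)\ne0$. The diagram of $G$ is an alternating four-plat. Its fourth strand has no crossings, and it runs between the region of the root and the outer face.

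\medskip\noindent
Case i: $k\ge1$. Since $C$ has no unit vectors, there is a unit vector $x_0$ with $\kappa(x_0)=1$. If $x_C=0$, then $K$ is the unknot with framing $-1$, and $\partial X=Y'$. Otherwise Lemma \ref{lem:two} represents $x_C$ by a chain $z$ with one or two edges.

Suppose that $z$ has two edges $e,e'$, in this order along the plat. The crossings up to and including $e$ form a rational tangle, and so do those from $e'$ onwards. Mutate these two tangles so that $e$ and $e'$ lie on the fourth strand. This changes neither $\Sigma(G)$ nor $C\subset\Z^E$, and we keep the name $G$. Now $e=ua$ and $e'=ub$ are consecutive edges at a vertex $u$. The boundary of $z$ is $\pm(a-b)$ or $\pm(a+b-2u)$.

If $z$ is a single edge, or if $\partial z=\pm(a-b)$, mark $G$ at the two endpoints of $z$. Then $\gamma\subset\Sigma(G)$, with coefficient $-1$, has pair $(\Lambda,\kappa)$. Its surgery is $\Sigma(G^-)$, and $\Lambda_G\cong x_0^\perp\cong\Lambda(Y)\oplus\Z^{k-1}$.

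If $\partial z=\pm(a+b-2u)$, split $u$ into a vertex $v$ carrying $e,e'$ and a vertex $w$ carrying the other edges. This gives a plane graph $\widetilde G$ with $\widetilde G/vw=G$. In $\Lambda_{\widetilde G}$, the indicator function of $v$ has norm $1$ and restricts to $\pm x_C$ on $C$. So $(\Lambda_{\widetilde G},\kappa_{\widetilde G})\cong(\Lambda,\kappa)$, and in particular $\widetilde G$ is connected. This is the pair of $\gamma^*\subset\Sigma(G)$, with the framing whose surgery is $\Sigma(\widetilde G^-)$.

In either situation we have a framed knot $K_1\subset\Sigma(G)$ whose pair is isomorphic to $(\Lambda,\kappa)$ by a map that is $\pm1$ on $C$. It is Floer simple by Lemma \ref{lem:marked}. Its surgery is an L-space by Proposition \ref{prop:cone}, and so it is $Y$ by Proposition \ref{prop:planar}.

It remains to identify $K_1$ with $K$. The mutated diagram is still swept out by nested circles meeting it in four points, passing one crossing at a time. The knot $K_1$ is the lift of an arc in one region, and this arc can be made transverse to the circles. The circles extend to bridge spheres, which lift to Heegaard tori. Hence $K_1$ is one-bridge, and so it is simple. The homeomorphism of double covers induced by the mutations preserves the knot $\gamma_g$ for an end edge $g$ of the plat. As $\ell_g$ generates $C^*/C$, the homeomorphism acts by $\pm1$ on this group. So $K_1$ and $K$ have the same homology class up to sign, and they have the same framing. Thus they agree as unoriented framed knots.

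\medskip\noindent
Case ii: $k=0$. By Proposition \ref{prop:end} there are a point $j$ and an oriented edge $e$ of $G$ with $y_j|_C=\ell_e$. Let $G'$ be $G$ with $e$ doubled if $e$ is a spoke, and with $e$ subdivided otherwise. This adds one half twist to two strands of the plat. So $\gamma_e$ lies on a Heegaard torus of $Y'$, and $\Sigma(G')$ is obtained by a Dehn twist along it. After $n$ such twists, the order of the first homology is the number of spanning trees, which is an increasing affine function of $n$. Thus Lemma \ref{lem:twist} applies.

Let $\theta$ be as in (\ref{eq:theta}). We claim that $|y_j(\theta)|\le1$. Write $\theta=\sum t_ir_i$, where $t_i>0$ and the $r_i$ are bonds of $\Gamma(Y)$ conforming to $\theta$. Then $|\theta|^2\kappa(r_i)=\theta\cdot r_i>0$, so $\kappa(r_i)\ge1$. Hence
\[
|y_j(\theta)|\le\sum t_i\le\kappa(\theta)=1.
\]
For any position of $K$ in the complement of $\gamma_e$, the linking functional $\ell\in\Lambda^*$ of $\gamma_e$ restricts to $\ell_e$ on $C$. So $\ell-y_j$ is an integer multiple of $\kappa$. By Lemma \ref{lem:twist} and Section \ref{ssec:hom}, we can place $K$ so that $\ell(\theta)=y_j(\theta)$ and $K$ is simple in $\Sigma(G')$. Then $\ell=y_j$.

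Let $X_1$ be $X(G')$ with the $2$-handle attached along $K$. If $e$ is a spoke, then $X_1$ is obtained from $X$ by blowing down $\gamma_e$ with coefficient $+1$, and its lattice is $\Lambda^{\rm par}$. Otherwise $X_1$ is $X$ with a $2$-handle attached along $\gamma_e$ with coefficient $-2$, and its lattice is $\Lambda^{\rm ser}$. In both cases $\kappa$ is a changemaker on this lattice, so $X_1$ is sharp by Lemma \ref{lem:cm} and Proposition \ref{prop:cone}.

In the first case, a $2$-handle along $\gamma_e$ with coefficient $-1$ turns $X_1$ into $X\#\CPb$, and we apply Lemma \ref{lem:core} to $X_1$. In the second case we apply it to $X$. The exterior of $\gamma_e$ does not change under blowing down, so in both cases its exterior in $\partial X$ is $(S^1\times D^2)\#Z$. Thus $\partial X$ is the connected sum of $Z$ and a lens space of order $|H_1(Y)|>1$. But $\partial X$ has Heegaard genus at most two, and genus is additive by Haken's lemma. So the homology sphere $Z$ has genus at most one, and $Z=S^3$.
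\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:simple} and \ref{thm:pairs}]
Let $K\subset Y'$ be a Floer simple knot with a distance one surgery to a lens space $Y$. For Theorem \ref{thm:simple} we may reverse orientations, so we assume that the framing is negative. This is also the situation of Theorem \ref{thm:pairs}(i). Attach a $2$-handle to $X(\Gamma(Y'))$ along $K$, and let $(\Lambda,\kappa)$ be the pair. By Proposition \ref{prop:cone}, the handlebody is sharp and the pair is unimodal. By Lemma \ref{lem:sharp}, $\Lambda\cong\Lambda(Y)\oplus\Z^k$. By Lemma \ref{lem:cm}, $\kappa$ is a changemaker, and its kernel is $\Lambda(Y')$. So (i) implies (iii). The homologous simple knot with the same framing has the same pair, and Proposition \ref{prop:main} gives Theorem \ref{thm:simple}.

If (iii) holds, then by Section \ref{ssec:hom} the changemaker is the pair of a negatively framed simple knot in $Y'$. Its surgery is $Y$ by Proposition \ref{prop:main}, which gives (ii). Finally (ii) implies (i), since simple knots are Floer simple.
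\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
The three slopes are pairwise at distance one \cite{CGLS}. One of them lies in the interior of the interval of L-space slopes, so its core is Floer simple by Theorem \ref{thm:RR}. Apply Theorem \ref{thm:simple} to the other two slopes.
\end{proof}

\section{Distance one surgeries on $L(p,1)$, $L(5,2)$ and $L(8,3)$}\label{sec:small}

\begin{prop}\label{prop:rigid}
Let $Y$ be a lens space with $\Lambda(-Y)$ rigid. If a positive distance one surgery along a knot in $Y$ gives a lens space $Y'$, then the dual knot is Floer simple.
\end{prop}

\begin{proof}
Attach a $2$-handle to $X(\Gamma(Y'))$ along the dual knot, to get a definite handlebody with boundary $Y$. It is sharp by Lemma \ref{lem:sharp}(ii), and Proposition \ref{prop:cone}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We claim that the linear lattices with weights
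\[
(2,\dots,2),\quad(3),\quad(4),\quad(2,3),\quad(3,3),\quad(2,3,2)
\]
are rigid. In a primitive embedding, no $v_i$ and no sum $v_i+v_{i'}$ with $i\ne i'$ is divisible by $2$. So the $v_i$ have entries in $\{0,\pm1\}$ and distinct supports. Adjacent vectors share an odd number of coordinates, hence exactly one. Non-adjacent vectors have norm $2$ and share an even number of coordinates, hence none. So the embedding is standard.

A negative surgery from $L(p,1)$ to $Y'$ is a positive surgery from $-L(p,1)$ to $-Y'$. The lattice $\Lambda(L(p,1))$ has weights $(2,\dots,2)$, so Proposition \ref{prop:rigid} applies. The lattice $\Lambda(-L(p,1))$ has the single weight $p$, and Theorem \ref{thm:pairs} gives (i), with $\sigma_0=|\kappa(v_1)|$. For the spaces in (ii), both $\Lambda(Y)$ and $\Lambda(-Y)$ are in the list above. So Proposition \ref{prop:rigid} and Theorem \ref{thm:pairs} apply to surgeries of both signs.
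\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:band}]
If the lattice condition holds, then $Y$ is a distance one surgery along a simple knot in $Y'$. In the notation of Lemma \ref{lem:twist}, the involution $x\mapsto z_1+z_2-x$ of $T$ extends to the covering involution of $Y'$ over $B'$, and this is a strong inversion of the knot. By the Montesinos trick, the surgery covers a band surgery from $B'$ to a link with double branched cover $Y$. That link is $B$ by \cite{HR}. Conversely, a band surgery lifts to a distance one surgery. The five links have the double covers listed in Theorem \ref{thm:all}(ii), up to orientation.
\end{proof}

\begin{example}
In Theorem \ref{thm:all}(i), the values $(\sigma_0;\sigma_1)=(2;1)$ give the surgery from $L(p,1)$ to $L(p+4,1)$ that appears in \cite{WY1}. The values $(3;1,2)$ give the weights $(p+2,5)$, and hence $L(5p+9,5)$. For $Y=L(3,1)$ and $k=0$, the levels $0,1,2$ give a kernel with the single weight $6$. This recovers the surgery to $-L(6,1)$ in \cite{LMV}.
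\end{example}

\begin{remark}\label{rem:five}
There is a distance one surgery from $Y=L(5,1)$ to $Y'=-L(5,1)$; see \cite{MV}. Here $\Lambda(Y)$ is the root lattice $A_4$, and $\Lambda(Y')=\langle5\rangle$. Condition (iii) of Theorem \ref{thm:pairs} fails for $(Y,Y')$ because of the ranks. For $(-Y,-Y')$ it would require $A_4\subset\langle5\rangle\oplus\Z^4$. All vectors of norm $2$ lie in $\Z^4$, so this is impossible, as $\det A_4=5$ is not a square. Thus Theorem \ref{thm:all}(ii) does not extend to $L(5,1)$, and the hypothesis on the dual knot cannot be removed from Theorem \ref{thm:pairs}.
\end{remark}

\end{document}
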